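\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.4cm]{geometry}

\title[Eigenfunctions under two-sided Ricci curvature bounds]{Doubling and spectral inequalities under two-sided Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathsf{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
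\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\begin{document}

\begin{abstract}
The Donnelly--Fefferman doubling inequality and the Lebeau--Robbiano spectral inequality limit how small Laplace eigenfunctions, and their sums, can be on part of a closed manifold. The known constants depend on the sectional curvature or on the Lipschitz norm of the metric. We prove both inequalities, with the optimal factor $e^{C\sqrt\lambda}$, on four-manifolds with $C$ controlled by a two-sided Ricci curvature bound, the diameter and the volume. As applications, the upper bound in Yau's nodal set conjecture holds uniformly on non-collapsed Einstein four-manifolds, and the cost of controlling the heat equation stays bounded as orbifold singularities form. In higher dimensions the same holds under an $L^{n/2}$ curvature bound. Without that bound we prove the spectral inequality with a larger power of $\lambda$.
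\end{abstract}

\maketitle

\section{Introduction}

In 1988, Donnelly and Fefferman \cite{DF} proved that on a closed connected Riemannian manifold $M$, an eigenfunction $\phi$ of $-\Delta$ with eigenvalue at most $\lambda$, where $\lambda\ge1$, satisfies the \emph{doubling inequality}
\begin{equation}\label{eq:DF}
\sup_{B_{2r}(x)}|\phi|\le e^{C\sqrt\lambda}\sup_{B_r(x)}|\phi|\qquad\text{for all }x\in M,\ r>0.
\end{equation}
Its counterpart for sums is the \emph{spectral inequality} of Lebeau--Robbiano \cite{LR} and Jerison--Lebeau \cite{JL}. If $\cE_\lambda$ is the real span of the eigenfunctions with eigenvalue at most $\lambda$, and $\omega\subset M$ is open and non-empty, then
\begin{equation}\label{eq:LR}
\|u\|_{L^2(M)}\le e^{C\sqrt\lambda}\|u\|_{L^2(\omega)}\qquad\text{for all }u\in\cE_\lambda.
\end{equation}
Burq and Moyano \cite{BM} extended this to sets $\omega$ of positive measure. The first inequality underlies upper bounds for nodal sets, and the second gives null controllability of the heat equation. Spherical harmonics show that $\sqrt\lambda$ is optimal in both.

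It is natural to ask how much of the geometry enters $C$. Eigenvalue bounds, gradient estimates and heat kernel bounds involve only the Ricci curvature. In contrast, the known constants in \eqref{eq:DF} and \eqref{eq:LR} depend on the Lipschitz norm of the metric in fixed charts \cite{LL}, or on the sectional curvature \cite{DF,Ma}. The most recent result of this kind, due to Deleporte, Lagac\'e and Rouveyrol \cite{DLR}, is a spectral inequality that is uniform over manifolds of bounded sectional curvature. Under a synthetic lower Ricci bound alone, even strong unique continuation can fail \cite{DZ}.

We consider the class $\cM(n,D,v)$ of closed connected smooth Riemannian $n$-manifolds with
\[
|\Ric|\le1,\qquad \diam(M)\le D,\qquad \Vol(M)\ge v>0 .
\]

\smallskip
\textbf{Problem A.} \emph{Do \eqref{eq:DF} and \eqref{eq:LR} hold on $\cM(n,D,v)$ with $C$ depending only on $n,D,v$ and, in \eqref{eq:LR}, on a lower bound for $\Vol(\omega)$?}
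\smallskip

For $n\le3$ the Ricci tensor controls the full curvature, so the problem begins at $n=4$. There the curvature can blow up and the injectivity radius can tend to zero, as happens for the Ricci-flat Kummer metrics on the K3 surface. A compactness argument gives \eqref{eq:LR} with an unspecified function of $\lambda$ in place of $e^{C\sqrt\lambda}$. To our knowledge, no rate was known for any $n\ge4$. Our main result solves Problem A in dimension four.

\begin{theorem}\label{thm:main}
Let $M\in\cM(4,D,v)$ and $\lambda\ge1$.
\begin{enumerate}
\item The doubling inequality \eqref{eq:DF} holds with $C=C(D,v)$.
\item For every measurable $\omega\subset M$ with $\Vol(\omega)\ge m>0$, the spectral inequality \eqref{eq:LR} holds with $C=C(D,v,m)$.
\end{enumerate}
Both statements also hold for $M\in\cM(n,D,v)$, $n\ge5$, with $\int_M|\Rm|^{n/2}\le\Theta$. In that case $C$ depends also on $n$ and $\Theta$.
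\end{theorem}

Yau conjectured that the nodal set of an eigenfunction has measure comparable to $\sqrt\lambda$. This holds for each real-analytic metric \cite{DF}. For smooth metrics there is a polynomial upper bound \cite{Lo}, while a recent preprint \cite{OA} gives a counterexample to the conjectured one on $S^4\times S^1$. Einstein metrics are analytic, but the constant in \cite{DF} depends on analytic bounds that degenerate as singularities form. We remove this dependence from the upper bound.

\begin{corollary}\label{cor:nodal}
If $M\in\cM(4,D,v)$ is Einstein and $\phi\not\equiv0$ satisfies $-\Delta\phi=\lambda\phi$, then
\[
\cH^{3}(\{\phi=0\})\le C(D,v)\sqrt\lambda .
\]
\end{corollary}

\begin{corollary}\label{cor:control}
Let $M\in\cM(4,D,v)$, $\Vol(\omega)\ge m$ and $T>0$. For each $u_0\in L^2(M)$ there is $f\in L^2((0,T)\times\omega)$ such that the solution of $\partial_tu-\Delta u=1_\omega f$, $u(0)=u_0$, satisfies $u(T)=0$, and
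\[
\|f\|_{L^2}\le Ce^{C/T}\|u_0\|_{L^2},\qquad C=C(D,v,m).
\]
\end{corollary}

In arbitrary dimension, with no integral curvature bound, we obtain a weaker rate.

\begin{theorem}\label{thm:alln}
For all $n\ge2$ and $D,v,m>0$ there are $C,p>0$ such that, for $M\in\cM(n,D,v)$, $\Vol(\omega)\ge m$ and $\lambda\ge1$,
\[
\|u\|_{L^2(M)}\le e^{C\lambda^{p}}\|u\|_{L^2(\omega)}\qquad\text{for all }u\in\cE_\lambda .
\]
\end{theorem}

We do not obtain $p=1/2$ here, nor doubling at all scales. Thus Problem A remains open for $n\ge5$ without the integral bound; see Remark \ref{rem:higher}.

Our starting point is the idea with which Honda and Lu \cite{HL} treated Gel'fand's inverse problem on $\cM(n,D,v)$. They apply unique continuation only in the regular part of a limit space, carry it along almost shortest paths that avoid the singular set, and obtain uniformity by compactness. A quantitative form of this argument gives Theorem \ref{thm:alln}. It loses a constant factor in the exponent at each dyadic scale, however, and there are about $\log\lambda$ scales between the wavelength and $1$.

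Two further ingredients remove this loss. First, in dimension four all but boundedly many scales around a point belong to \emph{necks}, and one Carleman estimate crosses a whole neck. Neck decompositions go back to Anderson--Cheeger \cite{AC} and Cheeger--Naber \cite{CN15}, and curvature decay in Einstein necks to \cite{BKN,Ba}. We prove the version needed under a Ricci bound. Second, the usual reduction of \eqref{eq:LR} to harmonic functions on $M\times\R$ would turn singular points into lines. We stay on $M$ and regard the sequence $(\Delta^ku)_{k\ge0}$ as one vector-valued eigenfunction, whose ``eigenvalue'' is an almost normal weighted shift.

Section \ref{sec:geom} contains the geometry. Section \ref{sec:uc} treats unique continuation on the regular part, and Section \ref{sec:doubling} passes through all scales. The results above are proved in Section \ref{sec:proofs}, and the Carleman estimate in Appendix \ref{app}.

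\section{Manifolds with bounded Ricci curvature}\label{sec:geom}

Throughout, $M\in\cM(n,D,v)$ and $D\ge1$. We say that \emph{condition} (I) holds if $n=4$, or if $n\ge5$ and $\int_M|\Rm|^{n/2}\le\Theta$. Positive constants $c,C$ depend only on $n,D,v$, on $\Theta$ when it is in use, and on any parameter shown as a subscript. By the Bishop--Gromov inequality, $cs^n\le\Vol B_s(x)\le Cs^n$ for $s\le D$.

\subsection{The regular part}
The harmonic radius $r_h(x)$ is the supremum of the $r\le1$ such that $B_r(x)$ carries a harmonic chart with $|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|\le10^{-3}$. It is a $1$-Lipschitz function. We use the following known results.

\begin{theorem}[Structure theory]\label{thm:structure}
Let $x_j\in M_j\in\cM(n,D,v)$ and $0<s_j\le D$. A subsequence of $(M_j,s_j^{-2}g_j,x_j)$ converges in the pointed Gromov--Hausdorff sense to a space $(X,x_\infty)$ with the following properties.
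\begin{enumerate}
\item Volumes of balls converge. The regular set $\cR\subset X$ is an open $C^{1,\alpha}$ Riemannian manifold. On its compact subsets the convergence is $C^{1,\alpha}$ and $r_h/s_j$ stays bounded below. Conversely, limits of points at which $r_h/s_j$ stays bounded below are regular \cite{An,CC1}.
\item Any $y,y'\in\cR$ are joined by paths in $\cR$ of length arbitrarily close to $\dist(y,y')$ \cite{CC2,CoN}.
\item If $s_j\to0$ and $r^{-n}\Vol B_r(x_\infty)$ is constant in $r$, then $X$ is a metric cone with vertex $x_\infty$ \cite{CC0}.
\item The set $X\setminus\cR$ has Hausdorff dimension at most $n-4$ \cite{CN15}. It is finite if $\int_{M_j}|\Rm|^{n/2}$ is bounded \cite{An}.
\end{enumerate}
Moreover, for $x\in M\in\cM(n,D,v)$ and $s,\theta\in(0,1]$, one has \cite{CN13,CN15}
\begin{equation}\label{eq:vol}
\Vol\{y\in B_s(x): r_h(y)\le\theta s\}\le C\theta^{3/2}s^n .
\end{equation}
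\end{theorem}

\begin{lemma}\label{lem:paths}
\begin{enumerate}
\item There is $\theta_0>0$ such that every ball $B_s(x)$, $s\le1$, contains a ball of radius $\theta_0s$ on which $r_h\ge\theta_0s$.
\item For each $\theta>0$ there is $\theta'\in(0,\theta]$ with the following property. If $s\le D$, $\dist(y,y')\le2s$ and $r_h(y),r_h(y')\ge\theta s$, then $y$ and $y'$ are joined by a path of length at most $\dist(y,y')+s/4$ on which $r_h\ge\theta's$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta_0$ is small, \eqref{eq:vol} gives a point of $B_{s/2}(x)$ with $r_h\ge2\theta_0s$. Since $r_h$ is $1$-Lipschitz, (1) follows.

Suppose (2) fails with $\theta'=1/j$ for $M_j,s_j,y_j,y_j'$. In a rescaled limit, $y_j$ and $y_j'$ converge to regular points. Join these by a path in $\cR$ whose length exceeds their distance by less than $1/8$. The path is compact. By Theorem \ref{thm:structure}(1) it can be transplanted to $M_j$ and connected to $y_j,y'_j$ by short segments, with $r_h/s_j$ bounded below along the result. This is a contradiction for large $j$.
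\end{proof}

\subsection{Necks}
Let $\varepsilon_n>0$ be the dimensional constant fixed in Lemma \ref{lem:carleman}.

\begin{definition}\label{def:neck}
Let $0<10^4a\le b\le\min\{1,\diam(M)/2\}$. We call $(a,b)$ a \emph{neck at $x$} if the annulus $\{a<\dist(x,\cdot)<b\}$ carries a $C^2$ function $\rho$ such that $|\rho/\dist(x,\cdot)-1|\le10^{-2}$ and
\begin{equation}\label{eq:neck}
|\Hess\rho^2-2g|+\big||\nabla\rho|^2-1\big|\le\varepsilon_n\varpi(\rho),\qquad \varpi(s):=(a/s)^{1/2}+(s/b)^{1/2}.
\end{equation}
\end{definition}

The relevant feature is that $\int_a^b\varpi(s)\,ds/s\le4$, however long the neck is. If $(a,b)$ is a neck, so is every $(a',b')\subset(a,b)$ with $b'\ge10^4a'$. There is also $c_0\in(0,1/2)$ such that
\begin{equation}\label{eq:regneck}
(a,b)\text{ is a neck at $x$ whenever }0<10^4a\le b\le c_0r_h(x).
\end{equation}
To see this, take $\rho=|y|$ in a harmonic chart, changed affinely so that $y(x)=0$ and $g_{ij}(0)=\delta_{ij}$. The left side of \eqref{eq:neck} is then at most $C\rho/r_h(x)$.

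\begin{proposition}[Decomposition of scales]\label{prop:scales}
Assume \textup{(I)}. There are $J\in\mathbb N$, $\Lambda\ge10^4$ and $\theta_1>0$ such that, for each $x\in M$, every interval $[s,s']\subset(0,1]$ splits into at most $J$ intervals $[a,b]$ of the following two kinds. Either $b\le\Lambda a$, or $(a,b)$ is a neck at $x$ on which $r_h\ge\theta_1\dist(x,\cdot)$.
\end{proposition}

\begin{proof}
By \eqref{eq:regneck} it suffices to treat the scales above $r_h(x)$. Put
\[
\Omega(s)=\{s/8<\dist(x,\cdot)<8s\},\qquad w(s)=s^2\Big(s^{-n}\int_{\Omega(s)}|\Rm|^{2n}\Big)^{1/2n}.
\]
Let $\eta>0$ be small. Call a dyadic number $s\le\eta$ \emph{good} if there are a group $\Gamma\subset O(n)$ of order at most $C$, acting freely on the unit sphere, and an embedding $\Phi:\{\eta\le|y|\le\eta^{-1}\}/\Gamma\to M$, such that:
\begin{itemize}
\item $s^{-2}\Phi^*g$ is $\eta$-close to the flat metric in $C^1$;
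\item $|\dist(x,\Phi(y))-s|y||\le\eta s|y|$, and the image of $\Phi$ contains $\Omega(s)$;
\item $w(s)\le\eta$, and $r_h\ge\eta s$ on $\Omega(s)$;
\item $\Gamma$ is non-trivial if $s>r_h(x)$.
\end{itemize}

\smallskip
\textbf{Step 1.} \emph{At most $C_\eta$ dyadic numbers $s\le1$ are not good.}

The Bishop--Gromov ratio $\mathcal V(s)$ at $x$ is monotone and lies in $[c,1]$ for $s\le1$. So, for $\zeta\in(0,1)$, all but $C_\zeta$ dyadic $s\le1$ satisfy $s\le\zeta^2$ and $\mathcal V(\zeta s)-\mathcal V(s/\zeta)\le\zeta$. We claim that these are good once $\zeta$ is small in terms of $\eta$.

Along any sequence with $\zeta\to0$, the rescaled limit is a cone by Theorem \ref{thm:structure}(3). Its singular set is dilation invariant, so by (4) it is at most the vertex. If $n=4$, the cross section is an Einstein three-manifold and the cone is flat. If $n\ge5$, the cone is flat because $\int|\Rm|^{n/2}$ is finite and scale invariant. Hence the limit is $\R^n/\Gamma$, and the volume bound controls $|\Gamma|$.

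Theorem \ref{thm:structure}(1) now provides $\Phi$. In harmonic charts, $g^{kl}\partial_k\partial_lg_{ij}=Q_{ij}(g,\partial g)-2\Ric_{ij}$, and after rescaling the right side converges uniformly. So the metrics converge in $W^{2,2n}_{\rm loc}$, and $w\to0$. The conditions involving $r_h$ follow from the continuity of the harmonic radius \cite{An}; in particular $r_h(x)/s\to\infty$ if $\Gamma$ is trivial. This proves the claim.

\smallskip
It remains to prove the following for small $\eta$: if $a>r_h(x)$ and $b\ge10^4a$ are dyadic and all dyadic numbers in $[a,b]$ are good, then $(a,b)$ is a neck.

\smallskip
\textbf{Step 2.} \emph{Given $q>0$, if $\eta$ is small then $w(s)\le q\varpi(s)$ for all dyadic $s\in[a,b]$.}

Otherwise, take counterexamples with $\eta\to0$, and in each let $s$ maximize $w/\varpi$. Since $q\varpi(s)<w(s)\le\eta$, both $s/a$ and $b/s$ tend to infinity. Maximality gives $w(2^is)\le2^{|i|/2}w(s)$ whenever $2^is\in[a,b]$.

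Let $T$ be the curvature tensor of $s^{-2}\Phi^*g$, divided by $w(s)$ and lifted to $\R^n\setminus\{0\}$. It is bounded in $L^{2n}_{\rm loc}$. The Ricci tensor, normalized in the same way, is at most $s^2/w(s)\le s^{3/2}/q\to0$. Fix the last two indices of $T$ and regard it as a two-form. The metrics tend to the Euclidean one in $C^1_{\rm loc}$. Hence the second Bianchi identity and its contraction give
\[
dT\to0,\qquad d^*T\to0\qquad\text{in }W^{-1,2n}_{\rm loc},
\]
where $d^*$ is the Euclidean codifferential. Since $d+d^*$ is elliptic and $L^{2n}\subset W^{-1,2n}$ is locally compact, a subsequence converges strongly in $L^{2n}_{\rm loc}$.

The limit is non-zero, closed and coclosed. Its components are therefore harmonic on $\R^n\setminus\{0\}$, and they are bounded by $C(|y|^{-3/2}+|y|^{-5/2})$. Homogeneous harmonic functions have integer degree, either at least $0$ or at most $2-n$. Expansion in spherical harmonics thus shows that the limit vanishes if $n\ge5$. If $n=4$, each of its two-forms equals $|y|^{-2}T_0$ with $T_0$ constant. Closedness gives $y^\flat\wedge T_0=0$ for all $y$, so $T_0=0$. In both cases we have a contradiction.

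\smallskip
\textbf{Step 3.} \emph{Construction of $\rho^2$ at one scale.}

Fix a dyadic $s\in[a,b]$, rescale to $s=1$, write $w=w(s)$, and lift $g$ to $\{1/7<|y|<7\}$. On each small Euclidean ball, Uhlenbeck's gauge theorem \cite{Uh,We} gives an orthonormal coframe $e^i$ whose connection forms are $O(w)$ in $W^{1,2n}\subset C^{1/2}$. Then $de^i=O(w)$ in $C^{1/2}$. By the Poincar\'e lemma with Schauder estimates, on a smaller ball $e^i$ differs from an exact form $df^i$ by $O(w)$ in $C^1$. Thus $f=(f^i)$ satisfies
\begin{equation}\label{eq:affine}
\Hess f^i=O(w),\qquad \langle df^i,df^j\rangle=\delta^{ij}+O(w).
\end{equation}

Cover $\{1/6\le|y|\le6\}$ by a fixed finite family of such balls with simply connected nerve. On overlaps, the maps $f$ differ by rigid motions up to $O(w)$ in $C^2$, and these motions satisfy the cocycle condition up to $O(w)$. Normalize them to be the identity along a spanning tree of the nerve. By simple connectedness, all of them are then $O(w)$-close to the identity. A partition of unity gives one bounded map $f$ satisfying \eqref{eq:affine} on the whole shell.

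Let $\psi_s$ be the $\Gamma$-average of $|f|^2$. Then $\Hess\psi_s=2g+O(w)$, so $|\nabla\psi_s|^2-4\psi_s$ has gradient $O(w)$. After adding a constant to $\psi_s$,
\begin{equation}\label{eq:psi}
|\Hess\psi_s-2g|+\big||\nabla\psi_s|^2-4\psi_s\big|\le Cw .
\end{equation}

\smallskip
\textbf{Step 4.} \emph{Gluing.}

Since $\Gamma$ is non-trivial and acts freely, $\sum_{\gamma\in\Gamma}\gamma=0$. So the Euclidean gradient of a $\Gamma$-invariant function $F$ has mean zero on each orbit. On a fixed shell this gives
\[
\sup|\partial F|\le C\sup|\partial^2F|\le C\sup|\Hess F|+C\eta\sup|\partial F|,
\]
and hence $\sup|\nabla F|\le C\sup|\Hess F|$ for small $\eta$.

Apply this to $\psi_s-|y|^2$, and to $\psi_s-\psi_{2s}$ on $\{1/2\le|y|\le4\}$, with all functions expressed in the same units. The second term of \eqref{eq:psi} then controls these differences themselves. We get $\psi_s=|y|^2+O(\eta)$, and $\psi_s-\psi_{2s}=O(w(s)+w(2s))$ in $C^2$.

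For each $s$, interpolate between $\psi_s$ and $\psi_{2s}$ on $\{1.2\le|y|\le1.6\}$, and call the resulting function $\rho^2$. Then $|\rho/\dist(x,\cdot)-1|\le C\eta$. By Step 2, the left side of \eqref{eq:neck} is at most $Cq\varpi(\rho)$. Choosing $q$ and then $\eta$ small completes the proof.
\end{proof}

\section{Unique continuation on the regular part}\label{sec:uc}

Condition (I) is not used in this section.

\begin{definition}
Let $\mu\ge1$. A \emph{$\mu$-solution} is a smooth map $U\not\equiv0$ from $M$ to a real Hilbert space such that $\Delta U+AU=0$, where $A$ is a constant operator with
\begin{equation}\label{eq:A}
\|A\|\le2\mu^2,\qquad \|A^*A-AA^*\|\le4\mu^3 .
\end{equation}
\end{definition}

A $\mu$-solution is a $\mu'$-solution for each $\mu'\ge\mu$. An eigenfunction with eigenvalue at most $\mu^2$ is a $\mu$-solution. Sums of eigenfunctions enter as follows.

\begin{lemma}\label{lem:shift}
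Let $\mu=\sqrt\lambda\ge1$. There are numbers $0<p_k\le e^{\mu}(2\mu^2)^{-k}$, with $p_0=1$, such that for each non-zero $u\in\cE_\lambda$ the map
\[
U=\big(p_k(-\Delta)^ku\big)_{k\ge0}:M\to\ell^2
\]
is a $\mu$-solution.
\end{lemma}

\begin{proof}
Put $l=\lceil\mu\rceil$, $\alpha_k=2\mu^2\min\{1,\sqrt{(k+1)/l}\}$ and $p_{k+1}=p_k/\alpha_k$. Then
\[
(2\mu^2)^kp_k\le(l^l/l!)^{1/2}\le e^{l/2}\le e^\mu .
\]
So $U$ is a finite sum of eigenfunctions times vectors of $\ell^2$. It solves $\Delta U+AU=0$ for the shift $(A\xi)_k=\alpha_k\xi_{k+1}$, which has norm $2\mu^2$. The operator $A^*A-AA^*$ is diagonal, with entries $\alpha_{k-1}^2-\alpha_k^2$, where $\alpha_{-1}=0$. Their absolute values are at most $4\mu^4/l\le4\mu^3$.
\end{proof}

From now on $U$ is a $\mu$-solution. The equation and Bochner's formula give
\[
\Delta|U|^2\ge2|\nabla U|^2-4\mu^2|U|^2,\qquad \Delta|\nabla U|^2\ge-6\mu^2|\nabla U|^2 .
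\]
By the mean value inequality for subsolutions \cite{Li} and Caccioppoli's inequality,
\begin{equation}\label{eq:local}
|U(y)|^2+r^2|\nabla U(y)|^2\le Cr^{-n}\int_{B_r(y)}|U|^2\qquad\text{for }r\le1/\mu .
\end{equation}

The next proposition is proved in Appendix \ref{app}. For a fixed centre $x$, write
\[
S(s,s')=\sup\{|U(y)|:s<\dist(x,y)<s'\}.
\]

\begin{proposition}\label{prop:neckineq}
Let $(a,b)$ be a neck at $x$.
\begin{enumerate}
\item For $\tau\ge C(1+\mu a)$,
\[
S(4a,100a)\le e^{-c\tau}S(a,4a)+(b/a)^{C\tau}e^{C\mu b}S(b/4,b).
\]
\item If $b=10^4a$ and $\tau\ge C(1+\mu b)$, then
\[
S(4a,b/4)\le e^{C\tau}S(a,4a)+e^{-c\tau}S(b/4,b).
\]
\item If $S(b/4,b)\le e^NS(b/100,b/4)$ with $N\ge0$, then
\[
S(4a,100a)\le e^{C(N+1+\mu b)}S(a,4a).
\]
\end{enumerate}
\end{proposition}

Given an upper bound $Q>0$ for $|U|$ on some region, define the \emph{gap} of a subset $Z$ of that region by
\[
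\gamma(Z)=\log\big(Q/\sup_Z|U|\big)\in[0,\infty].
\]
The following is a quantitative form of the propagation along paths in \cite[Sec.~4]{HL}.

\begin{lemma}\label{lem:chain}
Let $\theta\in(0,1/4]$, $s\le D$, $r_h(y)\ge\theta s$ and $\dist(y,y')\le s$. If $|U|\le Q$ on $B_{2s}(y)$, then
\[
\gamma(B_{\theta s}(y'))\le C_\theta\big(\gamma(\{y\})+1+\mu s\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:paths}(1), $B_{\theta s}(y')$ contains a ball $B_{\theta_0\theta s}(y'')$ on which $r_h\ge\theta_0\theta s$. By Lemma \ref{lem:paths}(2), there is a path from $y$ to $y''$, of length at most $3s/2$, on which $r_h\ge\theta's$. Here $\theta'\le\theta_0\theta$.

Put $b=c_0\theta's$ and $a=10^{-4}b$. Choose points $y=y_0,\dots,y_j=y''$ on the path, with $j\le C_\theta$ and $\dist(y_{i-1},y_i)\le b/8$. The balls $B_b(y_i)$ lie in $B_{2s}(y)$. By \eqref{eq:regneck} and Proposition \ref{prop:neckineq}(2),
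\[
\sup_{B_{4a}(y_{i-1})}|U|\le\sup_{B_{b/4}(y_i)}|U|\le e^{C\tau}\sup_{B_{4a}(y_i)}|U|+e^{-c\tau}Q .
\]
Write $\gamma_i=\gamma(B_{4a}(y_i))$. Take $\tau$ to be a large multiple of $\gamma_{i-1}+1+\mu s$, so that the last term is absorbed on the left. This gives $\gamma_i\le C(\gamma_{i-1}+1+\mu s)$. Now iterate, using $\gamma_0\le\gamma(\{y\})$ and $B_{4a}(y_j)\subset B_{\theta s}(y')$.
\end{proof}

\section{Unique continuation through all scales}\label{sec:doubling}

A maximum point of $|U|$ may lie where the harmonic radius is arbitrarily small. We first show that $U$ cannot decay too fast on the way from there to the regular part.

\begin{proposition}\label{prop:out}
Let $R\le1$ and suppose that $|U|\le|U(z)|$ on $B_R(z)$. Then there is $y\in B_{R/10}(z)$ with
\[
r_h(y)\ge cR,\qquad |U(y)|\ge e^{-C(1+\mu R)^{p}}|U(z)|,
\]
where $p=p(n,D,v)\ge1$. Under \textup{(I)} this holds with $p=1$.
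\end{proposition}

\begin{proof}
We may assume that $Q:=|U(z)|>0$. Replacing $\mu$ by $\max\{\mu,1/R\}$, we may also assume that $\mu R\ge1$. Under (I), decrease $\theta_0$ so that $\theta_0\le\theta_1/4$. For $s\le R/10$ put
\[
G(s)=\gamma\big(\{y\in B_s(z):r_h(y)\ge\theta_0s\}\big).
\]
We must estimate $G(R/10)$.

\smallskip
\textbf{Step 1.} \emph{The general case.}

By \eqref{eq:local}, $|\nabla U|\le C\mu Q$ on $B_{1/(2\mu)}(z)$. So $|U|\ge Q/2$ on $B_{s_0}(z)$, where $s_0=c/\mu\le R/10$. By Lemma \ref{lem:paths}(1), $G(s_0)\le\log2$.

Let $a\le b\le\min\{La,R/10\}$. Apply Lemma \ref{lem:chain} with $s=2b$, starting at any point of the set defining $G(a)$ and ending at the ball in $B_b(z)$ given by Lemma \ref{lem:paths}(1). We obtain
\begin{equation}\label{eq:short}
G(b)\le C_L\big(G(a)+1+\mu b\big).
\end{equation}
Using this $C+\log_2(\mu R)$ times with $L=2$ gives $G(R/10)\le C(\mu R)^p$.

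\smallskip
\textbf{Step 2.} \emph{Crossing a neck.}

Assume (I), and let $(a,b)$, $b\le R/10$, be a neck at $z$ as in Proposition \ref{prop:scales}. Lemma \ref{lem:chain}, with target a ball of radius $a$ centred at distance $10a$ from $z$, gives
\[
S(4a,100a)\ge e^{-C(G(a)+1+\mu a)}Q .
\]
In Proposition \ref{prop:neckineq}(1), take $\tau$ to be a large multiple of $G(a)+1+\mu a$. Since $S(a,4a)\le Q$, the first term on the right is absorbed, and we get a lower bound for $S(b/4,b)$. On that shell $r_h\ge\theta_0b$. Therefore
\begin{equation}\label{eq:long}
G(b)\le C\big(G(a)+1+\mu a\big)\log(b/a)+C\mu b .
\end{equation}

\smallskip
\textbf{Step 3.} \emph{Conclusion under \textup{(I)}.}

For $s\in[s_0,R/10]$ put $\widehat G(s)=G(s)/(\mu\sqrt{sR})$. On this interval, $1+\mu s\le C\mu\sqrt{sR}$. Also $\log(b/a)\le2\sqrt{b/a}$. So both \eqref{eq:short}, with $L=\Lambda$, and \eqref{eq:long} imply
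\[
\widehat G(b)\le C\big(\widehat G(a)+1\big).
\]
We have $\widehat G(s_0)\le C$, and by Proposition \ref{prop:scales} at most $J$ such steps lead from $s_0$ to $R/10$. Hence $G(R/10)\le C\mu R$.
\end{proof}

Take $R=1$ and let $z$ be a global maximum point. Applying Lemma \ref{lem:chain} with $s=D$ gives the following.

\begin{corollary}\label{cor:global}
For each $\theta>0$ and $x\in M$,
\[
\sup_{B_\theta(x)}|U|\ge e^{-C_\theta\mu^p}\sup_M|U| .
\]
Under \textup{(I)} this holds with $p=1$.
\end{corollary}

We now move in the opposite direction, from scale $1$ down to scale $0$.

\begin{theorem}\label{thm:doubling}
Assume \textup{(I)}. Every $\mu$-solution satisfies
\[
\sup_{B_{2r}(x)}|U|\le e^{C\mu}\sup_{B_r(x)}|U|\qquad\text{for all }x\in M,\ r>0.
\]
\end{theorem}

\begin{proof}
Fix $x$, and put $\Lambda_1=2\Lambda^J$, $s_1=1/\Lambda_1$, and
\[
P(s)=\sup_{B_s(x)}|U|,\qquad N(s)=\log\frac{P(\Lambda_1s)}{P(s)} .
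\]
Corollary \ref{cor:global} shows that $P>0$, settles the case $r\ge s_1$, and gives $N(s_1)\le C\mu$. It remains to prove $N(r)\le C\mu$ for $r<s_1$.

\smallskip
\textbf{Step 1.} \emph{For $s\le s_1$, $\theta\in(0,1]$ and $y'\in B_s(x)$,}
\begin{equation}\label{eq:three}
P(\Lambda_1s)\le e^{C_\theta(N(s)+1+\mu s)}\sup_{B_{\theta s}(y')}|U| .
\end{equation}

By Proposition \ref{prop:scales} and the choice of $\Lambda_1$, the interval $[s,\Lambda_1s]$ contains a neck $(a,10^4a)$ at $x$ on which $r_h\ge\theta_1a$. Let $z$ maximize $|U|$ on the closure of $B_{4a}(x)$, so that $|U(z)|\ge P(s)$. If $\dist(x,z)>a$, put $y=z$. Otherwise let $y$ be the point given by Proposition \ref{prop:out} with $R=a$. In both cases
\[
\dist(x,y)\le4a,\qquad r_h(y)\ge ca,\qquad |U(y)|\ge e^{-C(1+\mu a)}P(s).
\]
Since $B_{10a}(y)\subset B_{\Lambda_1s}(x)$, Lemma \ref{lem:chain} applies at scale $5a$ with $Q=P(\Lambda_1s)$. This gives \eqref{eq:three}. Taking $y'=x$, we get in particular
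\begin{equation}\label{eq:Nshort}
N(a)\le C_L\big(N(b)+\mu\big)\qquad\text{for }a\le b\le\min\{La,s_1\}.
\end{equation}

\smallskip
\textbf{Step 2.} \emph{If $(a,b)$ is a neck at $x$ with $b\le s_1$, then $N(a)\le C(N(b)+\mu)$.}

By \eqref{eq:Nshort} we may assume $b\ge10^4\Lambda_1a$. Apply \eqref{eq:three} with $s=b$, $\theta=1/20$ and $\dist(x,y')=b/10$. This gives
\[
S(b/4,b)\le e^{C(N(b)+\mu)}S(b/100,b/4).
\]
For each $a'\in[a,\Lambda_1a]$, the pair $(a',b)$ is a neck. So Proposition \ref{prop:neckineq}(3) yields
\[
P(100a')\le e^{C(N(b)+\mu)}P(4a').
\]
Using this for the boundedly many values $a'=25^ia\le\Lambda_1a$, we get $N(4a)\le C(N(b)+\mu)$. One application of \eqref{eq:Nshort} passes from $4a$ to $a$.

\smallskip
Finally, split $[r,s_1]$ by Proposition \ref{prop:scales}. Applying \eqref{eq:Nshort} or Step 2 to each of the at most $J$ pieces gives $N(r)\le C(N(s_1)+\mu)\le C\mu$.
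\end{proof}

\section{Spectral inequalities and nodal sets}\label{sec:proofs}

Theorem \ref{thm:main}(1) is the scalar case of Theorem \ref{thm:doubling}. For the spectral inequalities we must pass from $U$ back to its first component. This takes place in a single regular ball, where we argue as in \cite{BM,DLR}.

We use the following case of a theorem of Logunov and Malinnikova \cite[Th.~5.1]{LM}. Let $F$ solve a uniformly elliptic equation $\dive(\mathbf a\nabla F)=0$, with $\mathbf a$ symmetric and Lipschitz, in a bounded domain $O\subset\R^{n+1}$. Let $O'\subset O$ be compact, and let $Z\subset O'$ be a subset of a hyperplane with $\cH^n(Z)\ge m_0>0$. Then
\begin{equation}\label{eq:LM}
\sup_{O'}|\nabla F|\le C\big(\sup_Z|\nabla F|\big)^{\alpha}\big(\sup_O|\nabla F|\big)^{1-\alpha},
\end{equation}
where $C$ and $\alpha\in(0,1)$ depend only on $O,O',m_0$ and the ellipticity and Lipschitz constants.

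\begin{proof}[Proof of Theorem \ref{thm:main}(2) and Theorem \ref{thm:alln}]
Constants may now depend on $m$. Let $\mu=\sqrt\lambda$, and let $u=\sum_ju_j\phi_j\in\cE_\lambda$, where the $\phi_j$ are orthonormal and $-\Delta\phi_j=\lambda_j\phi_j$. Normalize $\|u\|_{L^2(M)}=1$ and put $\sigma=\|u\|_{L^2(\omega)}$.

By \eqref{eq:vol} we can fix $\theta\in(0,1/10)$ with $\Vol\{r_h<10\theta\}\le m/2$. Cover $\{r_h\ge10\theta\}$ by boundedly many balls of radius $\theta$ centred in it. One of them, $B_\theta(y)$, meets $\omega$ in volume at least $c$. By Chebyshev's inequality, $|u|\le C\sigma$ on a set $Z\subset B_\theta(y)$ with $\Vol(Z)\ge c$.

The function
\[
F(\cdot,t)=\sum_ju_j\frac{\sinh(\sqrt{\lambda_j}\,t)}{\sqrt{\lambda_j}}\,\phi_j
\]
is harmonic on $M\times\R$; the quotient means $t$ when $\lambda_j=0$. It satisfies $|\nabla F|=|u|$ at $t=0$, and its $L^2$ norm on $M\times(-2,2)$ is at most $e^{C\mu}$. Interior estimates and \eqref{eq:LM}, in the harmonic chart at $y$, give
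\[
|\nabla F|\le e^{C\mu}\sigma^\alpha\qquad\text{on }B_{2\theta}(y)\times(-\theta,\theta).
\]
All $t$-derivatives of $F$ are harmonic. Applying the interior gradient estimate $2k$ times on nested sets, we obtain
\[
|\Delta^ku|=|\partial_t^{2k+1}F(\cdot,0)|\le(Ck)^{2k}e^{C\mu}\sigma^\alpha\qquad\text{on }B_\theta(y),
\]
with the convention $0^0=1$. On the other hand, the heat kernel upper bound \cite{Li} gives $\|f\|_\infty\le C\mu^{n/2}\|f\|_{L^2}$ for $f\in\cE_\lambda$. Hence $|\Delta^ku|\le C\mu^{n/2+2k}$ on $M$.

Let $U$ be as in Lemma \ref{lem:shift}, so that $\sup_M|U|\ge\sup_M|u|\ge c$. By Corollary \ref{cor:global}, $\sup_{B_\theta(y)}|U|\ge e^{-L}$ with $L=C\mu^p\ge\mu$. Use the first bound on $\Delta^ku$ for $k\le k_0$ and the second for $k>k_0$. This gives
\[
e^{-L}\le e^{C\mu}\sigma^\alpha\sum_{k\le k_0}(Ck/\mu)^{2k}+e^{C\mu}2^{-k_0}.
\]
If $k_0$ is a large multiple of $L$, the last term is absorbed, and we conclude that
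\[
\sigma^{-1}\le(2L/\mu)^{CL}.
\]
Under (I) we have $L=C\mu$, and this is \eqref{eq:LR}. In general the right side is at most $e^{C\mu^{p+1}}$, which proves Theorem \ref{thm:alln} after renaming $p$.
\end{proof}

Corollary \ref{cor:control} follows from Theorem \ref{thm:main}(2) by the abstract Lebeau--Robbiano argument \cite{Mi}. For a non-negative self-adjoint operator, that argument turns \eqref{eq:LR} into null controllability at cost $C'e^{C'/T}$, with $C'$ depending only on the constant in \eqref{eq:LR}.

\begin{proof}[Proof of Corollary \ref{cor:nodal}]
We may assume $\lambda>0$. Then $\lambda\ge c$ by the lower bound for the first eigenvalue \cite{Li}, so $\mu:=\max\{1,\sqrt\lambda\}\le C\sqrt\lambda$.

Fix $x$, put $r=r_h(x)/2$, and rescale the harmonic chart on $B_r(x)$ to unit size. In this chart the Einstein equation is an analytic elliptic system, and the metric has uniform $C^1$ bounds. So the metric has uniform analytic bounds on a smaller ball \cite{DK}. Apply analytic regularity to the harmonic function $e^{\sqrt\lambda t}\phi$. It shows that $\phi$ extends holomorphically to a complex ball of radius $cr$ about $x$, where it is bounded by $Ce^{C\mu r}\sup_{B_r(x)}|\phi|$.

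Let $c'$ be a small fixed multiple of $c$. By Theorem \ref{thm:main}(1), this bound is at most $e^{C\mu}\sup_{B_{c'r}(x)}|\phi|$. We now use a standard consequence of Jensen's formula and integral geometry \cite[Sec.~6]{DF}. If a holomorphic function is real on $\R^4$, and its supremum on a large fixed complex ball is at most $e^N$ times its supremum on the real unit ball, then its zero set in the real unit ball has $\cH^3$-measure at most $C(N+1)$. Thus
\[
\cH^3\big(\{\phi=0\}\cap B_{c'r}(x)\big)\le C\mu r^3 .
\]
By Vitali's lemma, $M$ is covered by such balls $B_{c'r_i}(x_i)$ for which the balls $B_{c'r_i/5}(x_i)$ are disjoint. On each of them $r_h$ is comparable to $r_i$. Therefore $\sum_ir_i^3\le C\int_Mr_h^{-1}$, and this integral is at most $C$ by \eqref{eq:vol}.
\end{proof}

\begin{remark}\label{rem:higher}
Condition (I) enters only through Proposition \ref{prop:scales}. For $n\ge5$ a limit cone may be singular along rays, as $\R^{n-4}\times(\R^4/\Gamma)$ is. Then every annulus around the vertex meets the singular set, and we do not have a function satisfying \eqref{eq:neck}. Only Step 1 in the proof of Proposition \ref{prop:out} remains available, which is why Theorem \ref{thm:alln} has a larger exponent.
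\end{remark}

\appendix
\section{A Carleman estimate on necks}\label{app}

We use a slightly convexified logarithmic weight, as is customary for strong unique continuation; see for instance \cite{KT}. The integration by parts is arranged so that no derivative falls on the Laplacian of the weight. This follows \cite[App.~A]{HL}, which adapts an identity of \cite{FO}. The additional point here is the non-normal operator $A$.

Let $(a,b)$ be a neck at $x$, and put
\[
t=\log\rho,\qquad \delta(t)=\varepsilon_n\varpi(e^t),\qquad \nu(t)=\mu e^t,\qquad \beta=\frac{n-2}2,\qquad \tilde g=\rho^{-2}g .
\]
On $[\log a,\log b]$ we have $\delta\le2\varepsilon_n$, $|\delta'|\le\delta/2$ and $\int\delta\,dt\le4\varepsilon_n$.

\begin{lemma}\label{lem:carleman}
There is $K=K(n)\ge n$ such that the following holds with $\varepsilon_n=1/(8K)$. Let $A$ satisfy \eqref{eq:A}, and let $\kappa\in C^2([\log a,\log b])$ satisfy
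\begin{equation}\label{eq:kappa}
|\kappa|\ge K(1+\nu),\qquad K(\delta|\kappa|+\nu)\le\kappa'\le2|\kappa|,\qquad |\kappa''|\le2\kappa' .
\end{equation}
Let $\ell'=\kappa$ and $H=\ell(t)+\beta t$. Then every $C^2$ map $V$ supported in $\{2a\le\rho\le b/2\}$ satisfies
\[
\int\delta\,e^{2H}|V|^2\,d\mathrm{vol}_{\tilde g}\le4\int e^{2H}|\rho^2(\Delta_g+A)V|^2\,d\mathrm{vol}_{\tilde g}.
\]
\end{lemma}

\begin{proof}
In this proof, operators, norms and integrals refer to $\tilde g$ unless marked otherwise. Constants depend only on $n$, and not on $K$. The formulas for a conformal change give
\[
|\nabla t|^2=|\nabla\rho|_g^2,\qquad \Hess t=\frac{\Hess_g\rho^2-2|\nabla\rho|_g^2\,g}{2\rho^2},\qquad \rho^2\Delta_g=\Delta+2\beta\nabla t\cdot\nabla .
\]
By \eqref{eq:neck}, $|\nabla t|^2=1+O(\delta)$ and $\Hess t=O(\delta)$. Put $Y=\nabla\ell=\kappa\nabla t$. By \eqref{eq:kappa} and $\delta\le1/(4K)$,
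\begin{equation}\label{eq:hessl}
\Hess\ell=\kappa'\,dt\otimes dt+O(\kappa'/K),\qquad \dive Y=\kappa'+O(\kappa'/K).
\end{equation}

Let $A_\pm=(A\pm A^*)/2$, $f=e^HV$ and $B=|Y|^2-\beta^2+e^{2t}A_+$. Then
\[
e^H\rho^2(\Delta_g+A)V=P_+f+P_-f+Rf,
\]
where
\begin{gather*}
P_+f=\Delta f+Bf,\qquad P_-f=-2Y\cdot\nabla f-2\kappa'f+e^{2t}A_-f,\\
R=2\kappa'-\dive Y+\beta^2(1-|\nabla t|^2)-\beta\Delta t=O(\kappa').
\end{gather*}
Integration by parts gives $2\int\langle P_+f,P_-f\rangle=\int(I_1+I_2)$, with
\begin{align*}
I_1&=4\Hess\ell(\nabla f,\nabla f)+4\Hess\ell(Y,Y)|f|^2+2(2\kappa'-\dive Y)\big(|\nabla f|^2-\langle Bf,f\rangle\big),\\
I_2&=4\kappa''\langle\nabla t\cdot\nabla f,f\rangle+4\kappa|\nabla t|^2e^{2t}\langle A_+f,f\rangle-4e^{2t}\langle\nabla t\cdot\nabla f,A_-f\rangle+2e^{4t}\langle A_+f,A_-f\rangle .
\end{align*}

Write $W=\kappa'(|\nabla f|^2+\kappa^2|f|^2)$. Since $e^{2t}\|A_\pm\|\le2\nu^2$ and $|\kappa|\ge K(1+\nu)$, we have $\langle Bf,f\rangle=(1+O(1/K))\kappa^2|f|^2$. Together with \eqref{eq:hessl}, this gives
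\[
I_1\ge(2-C/K)W .
\]
For the last term of $I_2$, we use $4\langle A_+f,A_-f\rangle=\langle(A^*A-AA^*)f,f\rangle$, the second bound in \eqref{eq:A}, and $\rho\le1$. We get
\[
|I_2|\le C\big((\kappa'+\nu^2)|\nabla f||f|+(|\kappa|\nu^2+\nu^3)|f|^2\big)\le(C/K)W,
\]
because $\nu\le\kappa'/K$ and $1+\nu\le|\kappa|/K$.

Hence $\|P_+f+P_-f\|_{L^2}^2\ge\int W$ if $K$ is large. Also $\kappa'\le2\kappa^2/K$, so $\|Rf\|^2_{L^2}\le\frac14\int W$ for large $K$. The lemma follows from the triangle inequality and $W\ge\delta|f|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neckineq}]
We use the two functions
\begin{align*}
\kappa_+&=(\tau+K\nu)E_+,& E_+&=\exp\Big(K\int_{\log a}^t\delta\Big),& \tau&\ge K(1+\mu a),\\
\kappa_-&=(-\tau+K\nu)E_-,& E_-&=\exp\Big(K\int_t^{\log b}\delta\Big),& \tau&\ge K(1+2\mu b).
\end{align*}
In both cases $1\le E_\pm\le2$, $|\kappa_\pm|\ge K(1+\nu)E_\pm$, and
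\[
\kappa_\pm'=K\nu E_\pm+K\delta|\kappa_\pm| .
\]
Since $K\delta\le1/4$ and $|\delta'|\le\delta/2$, the conditions \eqref{eq:kappa} follow. Moreover $\tau\le\kappa_+\le2(\tau+K\nu)$ and $\tau/2\le-\kappa_-\le2\tau$. As $|\kappa|\ge n$, the derivative $H'=\kappa+\beta$ has the sign of $\kappa$ and is comparable to it.

Apply Lemma \ref{lem:carleman} to $V=\chi(t)U$, where $\chi=1$ on $\{3a\le\rho\le b/3\}$ and $\chi=0$ outside $\{2a\le\rho\le b/2\}$. The two transition zones have $\tilde g$-volume at most $C$. By \eqref{eq:local}, $|\rho^2(\Delta_g+A)V|$ is at most $C(1+\mu a)S(a,4a)$ on the inner zone and $C(1+\mu b)S(b/4,b)$ on the outer zone. Let $H_a$ and $H_b$ be the maxima of $H$ on these zones.

Let $4a\le\dist(x,y)\le b/4$. The $g$-ball of radius $c\rho(y)/|\kappa(y)|\le1/\mu$ about $y$ lies in $\{\chi=1\}$. On it, $H$ varies by at most $C$ and $\delta$ is comparable to $\delta(y)$. So \eqref{eq:local} gives
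\begin{equation}\label{eq:point}
\delta(y)^{1/2}e^{H(y)}|U(y)|\le C|\kappa(y)|^{n/2}\Big((1+\mu a)e^{H_a}S(a,4a)+(1+\mu b)e^{H_b}S(b/4,b)\Big).
\end{equation}
At all points $y$ used below, $\delta(y)\ge c$ and $|\kappa(y)|\le C\tau$. Powers of $\tau$ are absorbed into the exponentials once $\tau\ge C$.

For (1), use $\kappa_+$ and $4a<\dist(x,y)<100a$. Then $H(y)-H_a\ge c\tau$ and $H_b-H(y)\le C\tau\log(b/a)+C\mu b$, so \eqref{eq:point} gives the claim.

For (2), use $\kappa_-$. Then $H(y)-H_b\ge c\tau$, and $H_a-H(y)\le C\tau$ because $b=10^4a$. Again \eqref{eq:point} gives the claim.

For (3), use $\kappa_-$, and write $Z_a=e^{H_a}S(a,4a)$ and $Z_b=e^{H_b}S(b/4,b)$. First take $b/100<\dist(x,y)<b/4$ in \eqref{eq:point}. Together with the hypothesis, this gives
\[
Z_b\le e^{N-c\tau}(Z_a+Z_b).
\]
If $\tau$ is a large multiple of $N+1+\mu b$, it follows that $Z_b\le Z_a$. Now take $4a<\dist(x,y)<100a$, where $H_a-H(y)\le C\tau$. Then \eqref{eq:point} yields $|U(y)|\le e^{C\tau}S(a,4a)$, which is (3).
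\end{proof}

\end{document}
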